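# Reconstructing versal families of p-divisible groups from their truncations of level one

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** Let $X$ be a smooth projective variety with ample canonical bundle over an algebraically closed field of characteristic $p$. Let $B$ be a truncated Barsotti–Tate group of level $1$ over $X$, of codimension $c$ and dimension $d$, whose Kodaira–Spencer map is an isomorphism. We assume that $cd\ge 3$ and that $p$ lies outside a finite set which depends only on $(c,d)$. We prove that $B$ is the $p$-kernel of a $p$-divisible group $D$ over $X$. If $c,d\ge 2$, then $D$ is unique up to isomorphism; otherwise it is unique up to a twist by a character. Thus $B$ determines the isomorphism class of every fibre of $D$, although a fibre of $B$ does not in general determine the corresponding fibre of $D$. No liftability or ordinariness hypothesis is made.

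**Contents**

1. Introduction
2. Preliminaries
3. The proof of the Main Theorem B
4. The proof of the Main Theorem A
5. Two examples

## 1. Introduction

Fix an odd prime $p$ and an algebraically closed field $k$ of characteristic $p$. Fix positive integers $c$ and $d$, and put $r:=c+d$. Let $B$ be a truncated Barsotti–Tate group of level $1$, of codimension $c$ and dimension $d$, over a $k$-scheme $X$. There are two basic questions about $B$. Is there a $p$-divisible group $D$ over $X$ with $D[p]\cong B$? If so, does $B$ determine $D$?

The first question goes back to Grothendieck, who answered it positively over complete noetherian local rings with perfect residue field (see [Il, Thm. 4.4]). The second is well understood for $X=\operatorname{Spec}(k)$. There $D[p]$ determines $D$ if and only if $D$ is minimal, cf. [Oo] and [Va, Main Thm. B]. In general one needs a truncation of a higher level $n_D$. Vasiu bounded $n_D$ by the level torsion of $D$, cf. [Va, Cor. 1.4.2], and Lau, Nicole, and Vasiu showed that the largest value of $n_D$ is $\lfloor 2cd/r\rfloor$, cf. [LNV].

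These results concern one point at a time. On the special fibre of a Shimura variety, however, the truncations form a versal family. The aim of this paper is to show that for versal families over canonically polarized bases, both questions have a positive answer already at level one.

**1.1. Versal groups.** Let $X$ be smooth over $k$, with tangent bundle $T$ and cotangent bundle $\Omega$. The value at $X$ of the contravariant Dieudonné crystal of $B$ is a vector bundle $H$ of rank $r$ with an integrable connection $\nabla$. It has a Hodge subbundle $\omega$ of rank $d$. Put $\lambda:=H/\omega$. The connection induces a linear map $\theta:\omega\to\lambda\otimes\Omega$. We call $B$ *versal* if the resulting Kodaira–Spencer map
$$T\longrightarrow \mathcal{H}om(\omega,\lambda)$$
is an isomorphism; then $\dim X=cd$. If $B=D[p]$, this says that $D$ is a universal deformation in characteristic $p$ of each of its closed fibres.

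**1.1.1. Assumption.** *The scheme $X$ is connected, smooth, and projective over $k$, its canonical bundle is ample, $B$ is versal, and $cd\ge3$.*

**1.1.2. Good primes.** If $\min\{c,d\}=1$ or $c=d=2$, we call $p$ *good* when $p\ge5$ and $p\nmid r$. In all other cases we call $p$ good when $p\ge p_0(c,d)$, where $p_0(c,d)=p_0(d,c)>r$ is a constant constructed in Subsection 3.3. It does not depend on $X$ or on $B$.

For a continuous character $\chi:\pi_1(X)\to1+p\mathbb Z_p$, we write $D\otimes\chi$ for the twist of $D$ by $\chi$. It has the same $p$-kernel and the same geometric fibres as $D$.

**1.2. Main Theorem A.** *We work under Assumption 1.1.1, with $p$ good.*

**(a)** *There exists a $p$-divisible group $D$ over $X$ such that $D[p]\cong B$.*

**(b)** *Each $p$-divisible group over $X$ whose $p$-kernel is isomorphic to $B$ is isomorphic to $D\otimes\chi$ for a unique continuous character $\chi:\pi_1(X)\to1+p\mathbb Z_p$.*

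**(c)** *If $c,d\ge2$, then $D$ is unique up to isomorphism.*

The following is an immediate consequence of (a) and (b).

**1.2.1. Corollary.** *Under the same hypotheses, the group scheme $B$ over $X$ determines the isomorphism class of $D_x$ for each $x\in X(k)$. Thus it determines the Newton polygon stratification of $X$, the level $m$ stratifications for all $m$, and the central leaves.*

The Theorem applies to special fibres of compact unitary Shimura varieties, with a bound on $p$ that is independent of the number field and of the level (see Example 5.1). Part (b) fails without the ampleness hypothesis (see Example 5.2).

We will see that the obstructions and the ambiguities lie in the cohomology of $T$ and of
$$\mathcal C:=(\mathcal End(\omega^\vee)/\mathcal O_X)\otimes(\mathcal End(\lambda)/\mathcal O_X).$$
They are removed by the next Theorem. Its complex analogue for $T$ is due to Calabi and Vesentini [CV].

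**1.3. Main Theorem B.** *We work under Assumption 1.1.1, with $p$ good. Then $H^i(X,T)=0$ for $i\le2$, and $H^i(X,\mathcal C)=0$ for $i\le1$.*

**1.4. Earlier work and method.** The closest earlier results concern curves, i.e., the case $c=d=1$. Mochizuki [Mo] constructed canonical lifts of nilpotent indigenous bundles under an ordinariness condition. Lan, Sheng, Yang, and Zuo [LSYZ] recast this in terms of Higgs–de Rham flows. Xia [Xi] lifted a complete curve together with a given versal Barsotti–Tate group of height $2$, truncated or not. For a curve one has $H^1(X,T)\ne0$, and ordinariness serves to cancel an obstruction in this group. Our Section 4 follows the inductive scheme of [LSZ2] and [LSYZ], with the Main Theorem B in place of ordinariness.

The proof of the Main Theorem B descends along Frobenius, as in [DI] and [Ar2]. When the line bundle to be descended is ample, this is Arapura's argument, and it settles the cases $\min\{c,d\}=1$ and $c=d=2$. In the other cases one needs partial vanishing for a line bundle on a flag bundle over $X$, with a bound on $p$ independent of $X$. This is the main point of the paper (see Lemma 3.3.2 and Proposition 3.3.4). It uses Arapura's $F$-ample bundles [Ar1] and resolutions in the spirit of Totaro [To]. The passage to a flag bundle is Le Potier's method. That the conjugate filtration is a source of positivity is known from work of Brunebarbe, Goldring, Koskivirta, and Stroh, and of Alexandre (see [Al]).

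We do not treat the cases $cd\le2$, non-proper bases, or families that are versal only as polarized families. We do not compute $p_0(c,d)$.

## 2. Preliminaries

We write $F$ for the absolute Frobenius and for its lifts. In characteristic $p$, a pullback by $F$ carries its canonical connection. Let $W_m:=W(k)/p^m$. All lifts of schemes are flat.

**2.1. Dieudonné theory.** We use the following three results.

**(i)** Over a smooth $k$-scheme, the Dieudonné functor is an antiequivalence from $p$-divisible groups to Dieudonné crystals [dJ, Main Thm. 1].

**(ii)** Over such a scheme, it is fully faithful on finite, locally free, commutative group schemes of $p$-power order [BM, Thm. 4.1.1].

**(iii)** Over $k[[t_1,\dots,t_n]]$, each truncated Barsotti–Tate group is a truncation of a $p$-divisible group [Il, Thm. 4.4].

The Frobenius $\phi:F^*H\to H$ has kernel $F^*\omega$, the Verschiebung $\vartheta:H\to F^*H$ has image $F^*\omega$, and $\operatorname{Im}\phi=\operatorname{Ker}\vartheta$, cf. [BBM]. Thus we have an exact sequence of bundles with connections
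$$0\to F^*\lambda\to H\to F^*\omega\to0,\tag{1}$$
which determines $\phi$ and $\vartheta$.

Put $A:=\det\omega$. From (1) we get $(\det H)^p\cong\det H$, so $\det H$ has finite order. If $B$ is versal, the canonical bundle of $X$ is $A^r\otimes(\det H)^{-d}$. Therefore *$A$ is ample under Assumption 1.1.1*.

**2.2. The inverse Cartier transform.** Let $S$ be a smooth $k$-scheme and let $m\ge1$. Let $S_{m+1}$ be a lift of $S$ to $W_{m+1}$, with reductions $S_j$.

A *Hodge system* $E$ is a pair of vector bundles $E^1,E^0$ with a linear map $\theta:E^1\to E^0\otimes\Omega^1$. We put $\det E:=\det(E^1\oplus E^0)$. A *filtered connection* is a vector bundle $M$ with an integrable connection and a subbundle $M^1$. It defines a Hodge system $\operatorname{gr}M=(M^1,M/M^1,\theta)$.

Suppose we are given a Hodge system $E$ on $S_m$, a filtered connection $M$ on $S_{m-1}$, and an isomorphism $\operatorname{gr}M\cong E/p^{m-1}$; for $m=1$ only $E$ is given. To these data [LSZ2, Sect. 4] attaches functorially a bundle with an integrable connection $\Phi(E,M)$ on $S_m$. We recall the construction, which works over any perfect field.

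Work on a small affine open with étale coordinates $t_i$ and a Frobenius lift $F$. Split the filtration of $M$. Choose a connection $\nabla'$ on $E^1\oplus E^0$, possibly non-integrable, which lifts the connection of $M$ and has lower left block $\theta$. For a block operator put
$$\begin{pmatrix}u_{11}&u_{10}\\u_{01}&u_{00}\end{pmatrix}^{\sharp}:=\begin{pmatrix}pu_{11}&p^2u_{10}\\u_{01}&pu_{00}\end{pmatrix}.$$
Formally $u^\sharp=p\,\delta u\delta^{-1}$, where $\delta=\operatorname{diag}(p,1)$. Locally $\Phi(E,M)$ is $F^*(E^1\oplus E^0)$, with the connection
$$f\otimes x\longmapsto df\otimes x+f\cdot(p^{-1}dF)(\nabla'^{\sharp}x).$$
A change of splitting $\left(\begin{smallmatrix}1&e\\0&1\end{smallmatrix}\right)$ acts through $F^*\left(\begin{smallmatrix}1&pe\\0&1\end{smallmatrix}\right)$. If $F'$ is a second Frobenius lift and $F(t_i)-F'(t_i)=pz_i$, the gluing is
$$F^*x\longmapsto F'^*x+\sum_{I\ne0}\frac{p^{|I|-1}}{I!}\,z^I\,F'^*\big((\nabla'^{I})^\sharp x\big).\tag{2}$$
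For $|I|\ge2$ the number $p^{|I|-1}/I!$ is divisible by $p$. This is why neither the choice of $\nabla'$ nor its curvature, which is divisible by $p^{m-1}$, affects the result. We list four properties.

**(i)** For $m\ge2$ we have $\Phi(E,M)/p^{m-1}=\Phi(E/p^{m-1},M/p^{m-2})$.

**(ii)** For $m=1$ the map (2) is $1+\sum_iz_iF^*\theta_{\partial/\partial t_i}$, and $\Phi(E)$ is an extension of $F^*E^1$ by $F^*E^0$. It is the inverse Cartier transform of [OV], cf. [LSZ1].

**(iii)** Let $\Delta$ be the line bundle on $S_m$ attached to a $\mu_{p-1}$-torsor. Declare the étale local sections of the torsor to be horizontal and fixed by Frobenius. This gives a connection on $\Delta$ and isomorphisms $F^*\Delta\cong\Delta$. Suppose that $\det E\cong\Delta$ is given and induces a horizontal isomorphism $\det M\cong\Delta/p^{m-1}$. Then the local isomorphisms
$$\det\Phi(E,M)=F^*\det E\cong F^*\Delta\cong\Delta\tag{3}$$
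glue and are horizontal.

To see this, trivialize the torsor and choose $\nabla'$ with trivial determinant. Lift these local data to $W(k)$. There (2) is the conjugate by $\delta$ of the Taylor series of $\nabla'$, which has determinant $1$ by the Leibniz rule. The connection matrix of $\Phi(E,M)$ has trace $0$, and changes of splitting are unipotent.

**(iv)** Let $M$ be a filtered connection on a formal lift of $S$ to $W(k)$, quasi-nilpotent modulo $p$. It is a crystal, and
$$\Phi(M):=\varprojlim\Phi(\operatorname{gr}M/p^m,M/p^{m-1})=F^*(M+p^{-1}M^1)\subset F^*M[1/p].$$
Thus a horizontal isomorphism $\Phi(M)\cong M$ is the same thing as a structure $\phi$ of Dieudonné crystal on $M$ with Hodge subbundle $M^1/p$. Modulo $p$, it identifies the extension of (ii) with the extension (1).

**2.3. Lemma.** *Let $B$ be versal and let $E_1:=(\omega,\lambda,\theta)$. There exist a lift $X_2$ of $X$ to $W_2$ and an isomorphism $\iota:\Phi(E_1)\cong H$ of extensions with connections.*

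*Proof:* Let $U\subset X$ be an affine open and choose a lift $U_2$. We have two extensions of $F^*\omega$ by $F^*\lambda$ over $U$, namely $H$ and $\Phi(E_1)$. Over the completion of $U$ at a closed point, $B$ comes from a $p$-divisible group by 2.1 (iii). Applying 2.2 (iv) over $W(k)[[t_1,\dots,t_n]]$, we see that the two extensions are isomorphic there. Hence their Baer difference has zero $p$-curvature. By Cartier descent it is the pullback by $F$ of an extension of $\omega$ by $\lambda$, and this splits as $U$ is affine. Thus $\iota$ exists over $U$.

By Cartier descent again, the automorphisms of the extension are the maps $1+F^*u$ with $u\in\operatorname{Hom}_U(\omega,\lambda)$. The automorphisms of the lift $U_2$ are the maps $1+p\tau$ with $\tau\in T(U)$. Conjugating $F$ by $1+p\tau$ changes $F(t_i)$ by $\pm p\,\tau(t_i)^p$. By 2.2 (ii), $1+p\tau$ therefore acts on $\Phi(E_1)$ as $1\pm F^*\theta_\tau$.

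As $B$ is versal and all lifts of $U$ are isomorphic, any two pairs $(U_2,\iota)$ are isomorphic in a unique way. So these pairs glue. $\square$

For a Higgs bundle $G$ on a smooth variety, let $\operatorname{Hig}(G)$ be the complex $G\otimes\Omega^\bullet$ defined by its Higgs field. The next Lemma is the descent argument of [DI] and [Ar2].

**2.4. Lemma.** *Let $(Y,V,\ell)$ be one of the following triples:*

- *$Y$ is smooth, projective, and liftable to $W_2$, $V=\mathcal O_Y$, and $\ell=0$;*
- *$Y=X$ is as in Assumption 1.1.1, $V=\Lambda^\ell H$, and $\ell\in\{1,2\}$.*

*Let $G$ be the graded Higgs bundle of $V$. Let $L$ be a line bundle on $Y$ and let $s<p-\ell$. Assume that for each vector bundle $\mathcal F$ we have $H^i(Y,\mathcal F\otimes L^{-p^e})=0$ for $i\le s$ and $e\gg0$. Then $\mathbb H^s(Y,\operatorname{Hig}(G)\otimes L^{-1})=0$.*

*Proof:* The Higgs field of $G$ is nilpotent of level at most $\ell$, and $V$ is the inverse Cartier transform of $G$. For $\ell=1$ this is Lemma 2.3. For $\ell=2$ it follows by taking exterior squares in the exponential gluing of [LSZ1].

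By [OV, Cor. 2.27], the truncations $\tau_{<p-\ell}$ of $\operatorname{Hig}(G)$ and of $F_*(V\otimes\Omega_Y^\bullet)$ are isomorphic in the derived category of $\mathcal O_Y$-modules. Hence, for each line bundle $L'$, we have
$$\mathbb H^s(Y,\operatorname{Hig}(G)\otimes L')\cong H^s_{\rm dR}(Y,V\otimes F^*L').$$
The de Rham complex on the right has a finite filtration with graded complex $\operatorname{Hig}(G)\otimes L'^p$. So vanishing in degree $s$ for $L'^p$ implies vanishing in degree $s$ for $L'$. By hypothesis we have vanishing for $L^{-p^e}$ with $e\gg0$, and we descend on $e$. $\square$

**2.5. Regularity.** Let $Z$ be a projective variety with a very ample $\mathcal O(1)$. Choose $\rho\ge1$ such that $\mathcal O_Z$ is $\rho$-regular. If a vector bundle $V$ is $(-t)$-regular, the evaluation map $H^0(V(-t))\otimes\mathcal O(t)\to V$ is onto. The long exact sequence of cohomology shows that its kernel is $(-t+\rho)$-regular. By iterating, we get a canonical left resolution of $V$ whose $j$-th term is a direct sum of copies of $\mathcal O(t-j\rho)$.

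**2.6. F-ample bundles.** Following [Ar1], a vector bundle $V$ on a projective variety over $k$ is called *$F$-ample* if for each coherent sheaf $\mathcal F$ we have
$$H^i(\mathcal F\otimes F^{e*}V)=0\quad\text{for } i>0 \text{ and } e\gg0.$$
We need the following properties.

**(i)** Ample line bundles are $F$-ample. Extensions and direct summands of $F$-ample bundles are $F$-ample. A bundle $V$ is $F$-ample if and only if $F^*V$ is.

**(ii)** An $F$-ample bundle is nef, as its high Frobenius pullbacks are $0$-regular.

**(iii)** Suppose that $V$ has a left resolution by vector bundles whose terms of index at most the dimension of the variety are $F$-ample. Then $V$ is $F$-ample, by dimension shifting. In particular, each vector bundle becomes $F$-ample after a twist by a high power of an ample line bundle.

**(iv)** Let $\pi:Y\to X$ be a morphism of projective varieties. If $V$ on $X$ and $V'$ on $Y$ are $F$-ample, then so is $\pi^*V\otimes V'$.

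To check (iv), note that for $e\gg0$ the bundle $F^{e*}V$ is $0$-regular, so it has a left resolution by sums of the $\mathcal O_X(-j\rho)$. For $e\gg0$, the finitely many sheaves $\mathcal F\otimes\pi^*\mathcal O_X(-j\rho)\otimes F^{e*}V'$ with $j\le\dim Y$ have no higher cohomology. Dimension shifting gives (iv).

## 3. The proof of the Main Theorem B

In this Section and the next one, Assumption 1.1.1 holds and $p$ is good. Cartier duality interchanges $c$ and $d$, and it preserves versality and $\mathcal C$. So we can assume that $d\le c$. We identify $T=\omega^\vee\otimes\lambda$. By Serre duality, an ample line bundle on $X$ satisfies the vanishing hypothesis of Lemma 2.4 for all $s<cd$.

**3.1. The case $d=1$.** Here $\mathcal C=0$ and $A=\omega$. The bundle $\lambda$, placed in degree $0$, is a direct summand of $\operatorname{Hig}(\omega\oplus\lambda)$. Moreover $\lambda\otimes A^{-1}=T$. As $cd\ge3$ and $p\ge5$, Lemma 2.4 applies with $V=H$, $L=A$, and $s\le2$. It gives $H^s(X,T)=0$.

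**3.2. The case $c=d=2$.** Let $\mathcal N:=A^{-1}\otimes\det\lambda$; its inverse is ample. The determinant is a non-degenerate quadratic form $T\to\mathcal N$, and thus $T\cong\mathcal N\otimes\Omega$. Lemma 2.4 with $V=\mathcal O_X$, $L=\mathcal N^{-1}$, and $s\le3$ gives $H^i(X,T)=0$ for $i\le2$.

Next take $V=\Lambda^2H$ and $L=A$. We have $G\otimes A^{-1}=\mathcal O_X\oplus T\oplus\mathcal N$. The complex $\operatorname{Hig}(G)\otimes A^{-1}$ has the direct summand
$$\mathcal O_X\longrightarrow T\otimes\Omega=\mathcal N\otimes\Omega\otimes\Omega\longrightarrow\mathcal N\otimes\Lambda^2\Omega$$
in degrees $0,1,2$. Up to signs, the first map is given by the quadratic form and the second by the exterior product. We have
$$\operatorname{Sym}^2\Omega=(\operatorname{Sym}^2\omega\otimes\operatorname{Sym}^2\lambda^\vee)\oplus\mathcal N^{-1}.$$
Hence the summand is quasi-isomorphic to $\mathcal N\otimes\operatorname{Sym}^2\omega\otimes\operatorname{Sym}^2\lambda^\vee\cong\mathcal C$, placed in degree $1$. Lemma 2.4 applies for $s\le2<p-2$, and it gives $H^i(X,\mathcal C)=0$ for $i\le1$.

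**3.3. The general case.** We now assume that $d\ge2$ and $c\ge3$.

**3.3.1. Conventions.** Let $\mathrm{St}$ be the standard representation of $GL_r$. A bundle of rank $r$ with a flag defines an exact tensor functor on the $GL_r$-equivariant vector bundles of the corresponding flag variety. We call this functor *evaluation*. For the bundle $H$, we denote the evaluation of a representation $R$ by $R(H)$.

We say that $R$ has *size at most $a$* if it is a direct summand of a direct sum of representations $\mathrm{St}^{\otimes i}\otimes(\mathrm{St}^\vee)^{\otimes j}$ with $i+j\le a$. Over $\mathbb Q$, each representation has finite size.

Below we make finitely many constructions over $\mathbb Q$ that depend only on $(c,d)$. They consist of finite exact sequences of equivariant bundles, splittings of representations, and computations of cohomology. They remain valid over $\mathbb Z[1/N]$ for some $N$. We take $p_0(c,d)$ to be larger than $N$, than $r$, and than the lower bounds on $p$ imposed below. All these numbers depend only on $(c,d)$.

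**3.3.2. Lemma.** *There is an integer $\gamma_0\ge1$, depending only on $(c,d)$, such that $V\otimes A^{\gamma_0}$ is $F$-ample for each $V\in\{\omega,\lambda,\omega^\vee,\lambda^\vee\}$.*

*Proof:* Let $\gamma$ be the least positive integer with this property for the given pair $(X,B)$. It exists by 2.6 (iii). The Hodge filtration shows that $H\otimes A^\gamma$ and $H^\vee\otimes A^\gamma$ are $F$-ample. From 2.6 (iv) we get, for $a\ge1$:
$$R(H)\otimes A^t\ \text{ is $F$-ample if $R$ has size at most $a$ and } t\ge a\gamma.\tag{4}$$

Consider the Grassmannian over $\mathbb Q$ of subspaces of dimension $c$ of $\mathrm{St}$. Let $\mathcal S$ and $\mathcal Q$ be its tautological subbundle and quotient bundle, and put $\mathcal A:=\det\mathcal Q$. By Subsection 2.5, each of $\mathcal Q,\mathcal S,\mathcal Q^\vee,\mathcal S^\vee$ has an equivariant left resolution with terms $R_j\otimes\mathcal A^{-m_j}$. Choose $a\ge1$ and $m\ge0$ such that, in all four resolutions and for $j\le cd$, the size of $R_j$ is at most $a$ and $m_j\le m$.

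We evaluate on the flag $F^*\lambda\subset H$ of (1). The four bundles become the four bundles $F^*V$, and $\mathcal A$ becomes $A^p$. Thus $F^*(V\otimes A^t)$ has a left resolution whose terms of index $j\le cd$ are
$$R_j(H)\otimes A^{p(t-m_j)}.$$
By (4) and 2.6 (iii), $V\otimes A^t$ is $F$-ample once $p(t-m)\ge a\gamma$. The minimality of $\gamma$ gives
$$\gamma\le m+1+a\gamma/p.$$
For $p\ge2a$ we get $\gamma\le2m+2$. We take $\gamma_0:=2m+2$. $\square$

**3.3.3. The flag bundle.** Let $\pi:Y\to X$ parametrize a quotient $Q$ of rank $2$ of $\omega$ together with a subbundle $S$ of rank $2$ of $\lambda$. Its relative dimension is $f:=2c+2d-8$. Put
$$L:=\det Q\otimes(\det S)^{-1},\qquad q:=(c-2)(d-2).$$
We have
$$\dim Y-q=2f+4.\tag{5}$$

*The variety $Y$ lifts to $W_2$.* Indeed, let $X_2$ be as in Lemma 2.3. Let $o_1$ and $o_2$ be the obstructions to lifting $\omega^\vee$ and $\lambda$ to $X_2$. As $T$ lifts, we have
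$$o_1\otimes1+1\otimes o_2=0\quad\text{in } H^2(X,\mathcal End(T)).$$
As $p\nmid cd$, partial traces show that the trace-free parts of $o_1$ and $o_2$ vanish. These parts are the obstructions to lifting the associated torsors under $PGL_d$ and $PGL_c$. So these torsors lift, and with them $Y$.

**3.3.4. Proposition.** *For each coherent sheaf $\mathcal F$ on $Y$, we have $H^i(Y,\mathcal F\otimes L^{p^e})=0$ for $i>q$ and $e\gg0$.*

*Proof:* Let $Z$ be the variety over $\mathbb Q$ of flags $V_2\subset V_c\subseteq V_{r-2}\subset\mathrm{St}$, where indices denote dimensions. It has dimension $n:=\dim Y$. Put
$$\mathcal L:=\det(\mathrm{St}/V_{r-2})\otimes(\det V_2)^{-1},\qquad\mathcal A:=\det(\mathrm{St}/V_c),\qquad\mathcal O(1):=\mathcal L\otimes\mathcal A^2.$$
The bundle $\mathcal O(1)$ is very ample; let $\rho$ be as in Subsection 2.5. On $Y$, the sequence (1) gives the flag
$$F^*S\subset F^*\pi^*\lambda\subseteq\operatorname{Ker}(\pi^*H\to F^*Q)\subset\pi^*H.$$
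Evaluation on it takes $\mathcal L$ to $L^p$ and $\mathcal A$ to $A^p$. (We omit $\pi^*$ in front of $A$.)

*Step 1: two positive line bundles.* The line bundle $P:=L^p\otimes A^{4\gamma_0}$ is a quotient of the pullback of
$$(H\otimes A^{\gamma_0})^{\otimes2}\otimes(H^\vee\otimes A^{\gamma_0})^{\otimes2}.$$
So $P$ is nef, by Lemma 3.3.2 and 2.6 (ii). As $L$ is $\pi$-ample, $L\otimes A^t$ is ample for $t\gg0$. Taking a convex combination, we see that $L\otimes A$ is ample for $p>4\gamma_0$.

*Step 2: a resolution on $Z$.* Put $t_0:=4\gamma_0+1$ and $t_1:=t_0+n\rho$. The bundle $\mathcal L$ is the pullback of an ample line bundle under the morphism that forgets $V_c$. The fibres of this morphism have dimension $q$. By the Leray spectral sequence and Serre vanishing, there exists $\nu\ge1$ such that
$$H^i(Z,\mathcal L^\nu(-t_1-j))=0\quad\text{for } i>q \text{ and } 1\le j\le n.$$

Put $C_0:=\mathcal L^\nu$. For $0\le i<q$ we define inductively exact sequences of equivariant vector bundles
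$$0\to C_i\to H^0(Z,C_i^\vee(m_i))^\vee\otimes\mathcal O(m_i)\to C_{i+1}\to0.\tag{6}$$
Here $m_i\ge t_1+n$ is so large that $C_i^\vee(m_i)$ is globally generated. Non-negative powers of $\mathcal O(1)$ have no higher cohomology. Therefore
$$H^j(Z,C_q(-t_1-j))=H^{j+q}(Z,\mathcal L^\nu(-t_1-j))=0\quad\text{for }1\le j\le n.$$
So $C_q$ is $(-t_1)$-regular, and Subsection 2.5 provides an equivariant left resolution of it. Its terms of index at most $n$, as well as the middle terms of (6), have the form $R\otimes\mathcal O(m)$ with $m\ge t_0$. Let $a_1\ge1$ bound the sizes of these finitely many representations $R$.

*Step 3: evaluation.* Assume that $p\ge\nu$ and $p\ge a_1\gamma_0$. We evaluate on $Y$ and tensor with $L^{p(p-\nu)}$. Then $\mathcal L^\nu$ becomes $L^{p^2}$, and $R\otimes\mathcal O(m)$ becomes
$$\pi^*\big(R(H)\otimes A^{pm-4\gamma_0(p-\nu)}\big)\otimes\big((L\otimes A)^{pm}\otimes P^{p-\nu}\big).$$
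As $m\ge4\gamma_0+1$, the exponent of $A$ in the first factor is at least $p\ge a_1\gamma_0$. By (4), that factor is the pullback of an $F$-ample bundle. The second factor is ample, by Step 1. Hence the product is $F$-ample, by 2.6 (iv). By 2.6 (iii), the bundle obtained from $C_q$ is also $F$-ample.

Thus (6) gives an exact sequence $0\to L^{p^2}\to W^0\to\cdots\to W^q\to0$ in which all $W^j$ are $F$-ample. We apply $F^{e*}$ and tensor with $\mathcal F$. The Proposition follows by dimension shifting. $\square$

**3.3.5. End of the proof.** By Proposition 3.3.4, Serre duality, and (5), the line bundle $L$ satisfies the vanishing hypothesis of Lemma 2.4 for all $s\le2f+3$. As $Y$ lifts to $W_2$, for $p>2f+3$ we get
$$H^i(Y,\Omega_Y^j\otimes L^{-1})=0\quad\text{for } i+j\le2f+3.\tag{7}$$

On a Grassmannian in characteristic $0$, Bott's theorem [Bo] shows that $H^i(\Omega^j(1))=0$ unless $i=j=0$. By our conventions, this holds for the two Grassmannians whose product is a fibre of $\pi$. The Künneth formula and relative duality give
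$$R\pi_*(\Omega^j_{Y/X}\otimes L^{-1})=\begin{cases}0&\text{if } j<f,\\ \mathcal N[-f]&\text{if } j=f,\end{cases}$$
where $\mathcal N:=(\pi_*L)^\vee=\Lambda^2\omega^\vee\otimes\Lambda^2\lambda$. The bundle $\Omega_Y^{a+f}$ is filtered by the bundles $\pi^*\Omega^{a+f-j}\otimes\Omega^j_{Y/X}$. Hence (7) yields
$$H^i(X,\Omega^a\otimes\mathcal N)=H^{i+f}(Y,\Omega_Y^{a+f}\otimes L^{-1})=0\quad\text{for } i+a\le3.\tag{8}$$

It remains to find $T$ and $\mathcal C$ inside these bundles. We use Pieri's rule over $\mathbb Q$. First,
$$\Omega\otimes\mathcal N=(\omega\otimes\Lambda^2\omega^\vee)\otimes(\lambda^\vee\otimes\Lambda^2\lambda)$$
has $T=\omega^\vee\otimes\lambda$ as a direct summand. Second, $\Omega^2\otimes\mathcal N$ has the direct summand
$$(\operatorname{Sym}^2\omega\otimes\Lambda^2\omega^\vee)\otimes(\Lambda^2\lambda^\vee\otimes\Lambda^2\lambda).$$
As $d\ge2$, the first factor has the trace-free endomorphisms of $\omega$ as a direct summand. As $c\ge3$, the second factor has those of $\lambda$ as a direct summand. Thus $\mathcal C$ is a direct summand of $\Omega^2\otimes\mathcal N$. The Main Theorem B follows from (8) with $a=1$ and $a=2$. $\square$

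## 4. The proof of the Main Theorem A

**4.1. Lifts and markings.** Let $(X_2,\iota)$ be as in Lemma 2.3. As $H^2(X,T)=0$, we can extend $X_2$ to a compatible system of lifts $X_m$ over $W_m$. Let $\mathfrak X$ be the resulting formal scheme.

The isomorphism
$$F^*\det E_1=\det\Phi(E_1)\xrightarrow{\ \det\iota\ }\det H=\det E_1$$
defines a $\mu_{p-1}$-torsor on $X$, formed by the generators that it fixes. This torsor lifts uniquely to $\mathfrak X$. Let $\Delta$ be the associated line bundle, as in 2.2 (iii). We have $\Delta/p=\det E_1$.

A *marked system* on $X_m$ is a Hodge system $E$ with an isomorphism $\det E\cong\Delta/p^m$, which lifts $E_1$ together with the identification $\det E_1=\Delta/p$.

**4.2. Lemma.** *Each marked system on $X_m$ lifts to a marked system on $X_{m+1}$. Between any two lifts there is a unique isomorphism which is the identity modulo $p^m$.*

*Proof:* Lifts exist over small affine opens, and any two of them can be placed on the same free modules. Their maps $\theta$ and their markings then differ by $p^m$ times a section of
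$$(\mathcal Hom(\omega,\lambda)\otimes\Omega)\oplus\mathcal O_X=\mathcal End(T)\oplus\mathcal O_X.$$
An automorphism $1+p^m(u,v)$ of the modules changes this section through the map
$$\mathcal End(\omega)\oplus\mathcal End(\lambda)\to\mathcal End(T)\oplus\mathcal O_X,\qquad(u,v)\mapsto(1\otimes v-u^{\rm t}\otimes1,\ -\operatorname{tr}u-\operatorname{tr}v).$$
The kernel of the first component is formed by the scalars $u=v$. On them the second component is multiplication by the unit $-r$. So the map is injective, with cokernel $\mathcal C$.

Therefore local lifts have no non-trivial automorphisms, and their isomorphism classes form a torsor under $\mathcal C$. By the Main Theorem B, this torsor has exactly one global section. $\square$

We thus get a compatible sequence of marked systems $E_m$ on $X_m$, unique up to a unique isomorphism.

**4.3. Proof of 1.2 (a).** We construct by induction filtered connections $M_m$ on $X_m$, with isomorphisms $\varepsilon_m:\operatorname{gr}M_m\cong E_m$, such that:

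**(i)** the bundle with connection underlying $M_m$ is $\Phi(E_m,M_{m-1})$;

**(ii)** for $m\ge2$, the pair $(M_m,\varepsilon_m)$ lifts $(M_{m-1},\varepsilon_{m-1})$;

**(iii)** the isomorphism $\det M_m\cong\Delta/p^m$ defined by $\varepsilon_m$ is the isomorphism (3), and so it is horizontal.

For $m=1$ we take $M_1:=H$, identified with $\Phi(E_1)$ through $\iota$. Property (iii) holds by the definition of $\Delta$.

Assume that $M_m$ and $\varepsilon_m$ have been constructed. Put $M_{m+1}:=\Phi(E_{m+1},M_m)$. By 2.2 (i) it lifts $M_m$. By 2.2 (iii) it comes with a horizontal isomorphism $\det M_{m+1}\cong\Delta/p^{m+1}$ that lifts the previous one.

The local lifts of $M_m^1$ to a subbundle of $M_{m+1}$ form a torsor under $\mathcal Hom(\omega,\lambda)=T$. As $H^0(X,T)=H^1(X,T)=0$, there is a unique global lift $M^1_{m+1}$. Now $\operatorname{gr}M_{m+1}$ is a marked system that lifts $E_m$. Lemma 4.2 provides $\varepsilon_{m+1}$, and this ends the induction.

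Let $M:=\varprojlim M_m$. It is a filtered connection on $\mathfrak X$ that lifts $H$ and satisfies $\Phi(M)=M$. By 2.2 (iv), it is a Dieudonné crystal on $X$ whose reduction modulo $p$ is $(H,\nabla,\phi,\vartheta)$. By 2.1 (i), it is the crystal of a $p$-divisible group $D$ over $X$. By 2.1 (ii), we have $D[p]\cong B$. $\square$

**4.4. Proof of 1.2 (b).** Let $D'$ be a $p$-divisible group over $X$, and fix an identification $D'[p]=B$. Let $M'$ be the value of its crystal at $\mathfrak X$, with Frobenius $\phi'$. As in Subsection 4.3, $\omega$ lifts uniquely to a subbundle of $M'$. By 2.2 (iv), $\phi'$ defines an isomorphism $\iota':\Phi(M')\cong M'$. Modulo $p$ we have $\iota'=\iota$, because the automorphisms of the extension (1) are parametrized by $H^0(X,T)=0$.

The pair $(\det M',p^{-d}\det\phi')$ is a unit-root $F$-crystal of rank $1$ which agrees with $\Delta$ modulo $p$. Such crystals correspond to characters $\pi_1(X)\to\mathbb Z_p^\times$, so the two differ by a character with values in $1+p\mathbb Z_p$. Twisting $D'$ by $\chi$ changes this character by the $r$-th power of $\chi^{\pm1}$, the sign depending only on conventions. As $p\nmid r$, there is a unique twist of $D'$ for which $\det M'\cong\Delta$. We replace $D'$ by this twist, and we choose the isomorphism of $F$-crystals $\det M'\cong\Delta$ to be the identity modulo $p$. It suffices to prove that now $D'\cong D$.

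By Lemma 4.2 we can identify the marked systems $\operatorname{gr}M'/p^m$ with the $E_m$. We construct compatible isomorphisms of filtered connections $\alpha_m:M'/p^m\to M_m$ that induce the identity on $E_m$. Let $\alpha_1$ be the identity of $H$. Given $\alpha_m$, define $\alpha_{m+1}$ as the composite
$$M'/p^{m+1}\xrightarrow{\ \iota'^{-1}\ }\Phi(E_{m+1},M'/p^m)\xrightarrow{\ \Phi(\alpha_m)\ }\Phi(E_{m+1},M_m)=M_{m+1}.$$
It lifts $\alpha_m$: for $m=1$ because $\iota'\equiv\iota$, and for $m>1$ by 2.2 (i) and induction. It respects the filtrations, since the lift of $M_m^1$ is unique. It respects the markings, since $\det M'\cong\Delta$ commutes with Frobenius. By Lemma 4.2 it induces the identity on $E_{m+1}$.

The limit $\alpha:M'\to M$ satisfies $\alpha\circ\iota'=\Phi(\alpha)$. So it is an isomorphism of Dieudonné crystals, and $D'\cong D$ by 2.1 (i). $\square$

**4.5. Proof of 1.2 (c).** Let $c,d\ge2$. We have to show that $\pi_1(X)$ has no non-trivial continuous homomorphism to $1+p\mathbb Z_p\cong\mathbb Z_p$.

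The canonical bundle of $\mathfrak X$ is ample. By Grothendieck's existence theorem, $\mathfrak X$ and the system $(E_m)$ come from a smooth projective scheme $\mathcal X$ over $W(k)$ and a Hodge system $\mathcal E$ on it. By versality, the tangent bundle of $\mathcal X$ is $(\mathcal E^1)^\vee\otimes\mathcal E^0$.

We descend the generic fibre, with this decomposition, to a finitely generated field, and we embed that field in $\mathbb C$. We get a compact complex manifold with ample canonical bundle, whose tangent bundle is a tensor product of bundles of ranks $d$ and $c$. By the theorem of Aubin and Yau, it has a Kähler–Einstein metric of negative Ricci curvature.

The tensor decomposition is a holomorphic structure modelled on a Grassmannian of rank at least $2$. By [KO], a compact Kähler–Einstein manifold of negative Ricci curvature with such a structure is covered by the dual bounded symmetric domain. Thus the fundamental group $\Gamma$ of our manifold is, up to finite index, a cocompact lattice in $PU(c,d)$. This simple group has real rank $\min\{c,d\}\ge2$. So $\Gamma$ has Kazhdan's property (T), and its abelianization is finite (see [Ma, Ch. III]).

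By specialization, $\pi_1(X)$ is a quotient of the profinite completion of $\Gamma$. Hence its abelianization is finite too. This ends the proof of the Main Theorem A. $\square$

## 5. Two examples

**5.1. Example.** Consider one of the compact unitary Shimura varieties of [Ko], with signature $(c,d)$ at one real place and definite at all the others. Assume that $p$ splits completely in the CM field and splits the division algebra. Take a level which is hyperspecial at $p$ and sufficiently small away from $p$. Let $X$ be a connected component of the special fibre over $k$.

The $p$-divisible group of the universal abelian scheme has a direct factor $D$ of codimension $c$ and dimension $d$ which controls the deformations. By the Serre–Tate theorem, $D[p]$ is versal. The Hodge line bundle of the abelian scheme is ample, and it is numerically a positive multiple of $A$. So Assumption 1.1.1 holds if $cd\ge3$.

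If $c,d\ge2$ and $p$ is good, it follows that $D$ is the only $p$-divisible group over $X$ with $p$-kernel $D[p]$. The same holds over each connected finite étale cover of $X$.

**5.2. Example.** Let $c,d\ge2$, and let $X$ be an ordinary abelian variety of dimension $cd$. The extensions of $\mathbb Q_p/\mathbb Z_p$ by $\mu_{p^\infty}$ over $X$ form the module
$$\Lambda:=\varprojlim H^1(X,\mu_{p^m})\cong\mathbb Z_p^{cd}.$$
A basis of $\Lambda$, arranged as a $c\times d$ matrix, defines an extension $D$ of $(\mathbb Q_p/\mathbb Z_p)^c$ by $\mu_{p^\infty}^d$. The group $D[p]$ is versal, because $d\log:H^1(X,\mu_p)\otimes k\to H^0(X,\Omega)$ is an isomorphism.

Bases that are congruent modulo $p$ give isomorphic $p$-kernels. Two bases give $p$-divisible groups that are isomorphic up to a twist only if they lie in the same orbit of $GL_c(\mathbb Z_p)\times GL_d(\mathbb Z_p)$. These orbits have dimension $c^2+d^2-1$, which is less than $c^2d^2$. So a single versal $B$ has uncountably many extensions that are not twists of one another. Thus the ampleness of the canonical bundle cannot be dropped from the Main Theorem A.
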